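# Short proofs of the Ma–Wang theorems on spacelike Willmore surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Wang proved that polar surfaces of spacelike Willmore surfaces in $Q^4_1$ are Willmore, and they classified the spacelike Willmore spheres. We give short proofs of both results. The first follows by differentiating an orthogonality relation twice. The second follows from a fact about harmonic maps: the members of any harmonic family of round 2-spheres in $Q^4_1$ parametrized by $S^2$ have a common point. Neither proof uses the Gauss–Codazzi equations or a dual surface, and the classification needs no case distinction.

## 1. Results and previous work

Let $Q^4_1$ be the projectivized light cone of $\mathbb R^{4,2}$. It is the conformal compactification of Minkowski space $\mathbb R^{3,1}$, embedded by $x\mapsto[X]$, where

$$X=\Big(\tfrac{\langle x,x\rangle-1}{2},\;x,\;\tfrac{\langle x,x\rangle+1}{2}\Big).\tag{1}$$

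We extend the inner product complex bilinearly, and use the same letter for a bundle and its complexification. A subspace is *isotropic* if the inner product vanishes identically on it.

Let $y=[Y]:M\to Q^4_1$ be a smooth spacelike immersion of an oriented surface, with local lift $Y$ and conformal coordinate $z=u+iv$. Thus $\langle Y_z,Y_z\rangle=0$ and $e:=\langle Y_z,Y_{\bar z}\rangle>0$. Put

$$V=\operatorname{span}(Y,Y_u,Y_v,Y_{z\bar z}),\qquad N=V^\perp ,$$

and let $P$ be the orthogonal projection onto $N$. These do not depend on the lift or the coordinate. Since $\langle Y,Y_{z\bar z}\rangle=-e$, the bundle $V$ has signature $(3,1)$ and $N$ has signature $(1,1)$.

The null lines of $V$ form the *central sphere* of $y$. The two null lines of $N$ define the two *polar surfaces* of $y$. The immersion is *Willmore* if it is critical, under compactly supported variations, for

$$W(y)=\int\langle\kappa,\bar\kappa\rangle\,du\,dv,\qquad \kappa=\frac{PY_{zz}}{\sqrt{2e}}.$$

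It is *null-umbilic* if $\langle\kappa,\kappa\rangle=0$. This is the condition by which Ma and Wang recognize twistor projections of holomorphic curves [8, §4]. A spacelike surface in $\mathbb R^{3,1}$ is *stationary* if its mean curvature vector vanishes.

**Theorem A.** *A polar surface of a spacelike Willmore surface in $Q^4_1$ is Willmore wherever it is nondegenerate.*

**Theorem B.** *Let $y:S^2\to Q^4_1$ be a spacelike Willmore immersion.*

1. *Up to $O(4,2)$, $y$ is the conformal compactification of a complete spacelike stationary surface in $\mathbb R^{3,1}$ with finitely many ends, say $m\ge1$.*
2. *$W(y)=\pi(m-1)$, and $W(y)=0$ only for a round sphere.*
3. *If $y$ is, on some nonempty open set, a polar surface of a stationary surface, then $y$ is null-umbilic and $W(y)=0$.*

### Previous results

Ma and Wang [8] call Theorem A their main result. The theorem displayed in their introduction says that a Willmore sphere is either as in B(1) or a polar surface of such a surface, and that the conclusions of B(3) hold in the second case. We prove both results. Wang [12] later showed that the first alternative always holds, which is B(1). The Riemannian models are due to Bryant [2] and Ejiri [6], and the theory in three Lorentzian dimensions is due to Alías and Palmer [1].

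The shortest earlier proofs I know are those of [8]. There Theorem A is proved using an explicit formula for the second polar transform, a Riccati equation, a second moving frame and the conformal Gauss equation. The classification builds on those computations and has four further steps:

- A holomorphic 6-form vanishes, which gives a dual surface away from the umbilics.
- An 8-form built from the dual surface is shown to be holomorphic.
- That form is extended across the umbilics, and so vanishes.
- Chern's lemma on isolated zeros splits the problem into three cases.

### What is new

The contribution is the proofs. Theorem A is reduced to the single identity (4) below. Theorem B is proved independently of Theorem A, from the following statement, which I have not seen in the literature. Harmonicity is defined in §2.

**Theorem C.** *Let $V$ be a smooth harmonic map from the Riemann sphere to the Grassmannian of $(3,1)$-subspaces of $\mathbb R^{4,2}$. Then all the subspaces $V_z$ contain one fixed nonzero null vector.*

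Here $V$ need not come from a surface. The vector is found by linear algebra at one arbitrary point, so umbilics play no role and there are no singularities to remove. The argument gives Wang's sharper statement directly. Part B(2) is then a routine application of Gauss–Bonnet, for which I claim no novelty.

The induction in §4 is Calabi's [5]. Versions of his method appear for indefinite targets in [7] and for Willmore spheres in $S^n$ in [9, 10]. It applies directly here because a Lorentzian plane bundle over $S^2$ is a sum of two parallel line bundles of degree zero. Lemma 1, and the observation that a maximal isotropic subspace of $\mathbb R^{3,1}\otimes\mathbb C$ contains a real line, follow Burstall [3]. Lemma 2 is standard; compare [2, 4, 6]. All of these are proved below.

Besides elementary facts on harmonic functions and Gauss–Bonnet, we use two classical results.

- **(F1)** The $(0,1)$-part of a connection on a complex line bundle over a compact Riemann surface defines a holomorphic structure. If the degree is negative, every holomorphic section vanishes.
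- **(F2)** A smooth solution of a system $\Delta f=\Phi(f,df)$ with $\Phi$ polynomial is real analytic [11].

## 2. Standard preliminaries

Let $V$ be any smooth family of $(3,1)$-subspaces over a Riemann surface, and let $P$ be the projection onto $N=V^\perp$. The first derivatives of $P$ are self-adjoint and interchange $N$ and $V$.

The bundle $N$ has the metric connection $D=P\circ d$. Its two null lines are parallel: if $L$ is a nowhere zero null section, then $\langle DL,L\rangle=0$, which in a Lorentzian plane makes $DL$ a multiple of $L$.

We differentiate bundle maps $T:N\to\mathbb C^6$ by $(\nabla T)\xi=d(T\xi)-T(D\xi)$. With $\iota:N\to\mathbb C^6$ the inclusion, put

$$A=\nabla_z\iota=P_z|_N,\qquad \tau=(1-P)P_{z\bar z}|_N .$$

Since $\nabla_{\bar z}A=(P_{z\bar z}+P_zP_{\bar z})|_N$, we also have $\tau=(1-P)\nabla_{\bar z}A$. The map $V$ is *harmonic* if $\tau=0$, that is, if

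$$\nabla_{\bar z}A\ \text{ takes values in }N.\tag{2}$$

**Lemma 1.** *If $V$ comes from a spacelike immersion $[Y]$, then $A$ takes values in the isotropic plane $E=\operatorname{span}(Y,Y_{\bar z})$, and $\tau$ takes values in the line spanned by $Y$.*

*Proof.* The plane $E$ is its own orthogonal complement in $V$. For a section $\xi$ of $N$ we have $\langle\xi_z,Y\rangle=-\langle\xi,Y_z\rangle=0$ and $\langle\xi_z,Y_{\bar z}\rangle=-\langle\xi,Y_{z\bar z}\rangle=0$. Hence $A\xi=(1-P)\xi_z\in E$.

Since $Y_{\bar z\bar z}\perp E$, the $\bar z$-derivative of any section of $E$ is orthogonal to $E$. So $\tau=(1-P)\nabla_{\bar z}A$ takes values in $E$. Being real, it takes values in $E\cap\bar E=\operatorname{span}(Y)$. ∎

**Lemma 2.** *A spacelike immersion is Willmore if and only if $V$ is harmonic.*

*Proof.* By Lemma 1, $A\xi\equiv-e^{-1}\langle\xi,Y_{zz}\rangle Y_{\bar z}$ modulo $Y$. Therefore

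$$\operatorname{tr}P_z^2=0,\qquad \operatorname{tr}(P_zP_{\bar z})=4\langle\kappa,\bar\kappa\rangle .$$

The second identity says that $W$ is a multiple of the Dirichlet energy of $P$ in the conformal structure induced by $y$. The first says that $\operatorname{tr}(dP\,dP)$ has zero trace-free part, so varying the conformal structure does not affect the energy to first order.

By Lemma 1, $\tau\xi=\langle h,\xi\rangle Y$ for a real section $h$ of $N$. Along a variation, $PY=0$ gives $\dot PY=-P\dot Y$. Integrating by parts,

$$\dot W=-\tfrac12\int\operatorname{tr}(\dot PP_{z\bar z})\,du\,dv=-\int\langle h,\dot PY\rangle\,du\,dv=\int\langle h,\dot Y\rangle\,du\,dv .$$

Every compactly supported section of $N$ occurs as $\dot Y$. So $y$ is Willmore exactly when $h=0$. ∎

## 3. Proof of Theorem A

Let $L$ locally span a null line of $N$, write $D_zL=aL$, and let $U$ be the isotropic space $\operatorname{span}(L,Y,Y_{\bar z})$. By Lemma 1,

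$$L_z=aL+AL=aL+bY+cY_{\bar z}\in U\tag{3}$$

for some functions $b,c$. Thus $\langle L_z,L_z\rangle=0$ and $\langle L_z,L_{\bar z}\rangle=|c|^2e$. We work where $[L]$ is nondegenerate, that is, where $c\neq0$. There it is a spacelike immersion with conformal coordinate $z$. We mark its associated objects with primes.

Suppose $y$ is Willmore. Differentiating (3) and using (2) gives

$$L_{z\bar z}=a_{\bar z}L+aL_{\bar z}+\bar a\,AL+(\nabla_{\bar z}A)L\ \in\ N+\operatorname{span}(L_z,L_{\bar z}).$$

So the four-dimensional space $V'$ lies in $N+\operatorname{span}(L_z,L_{\bar z})$, and hence equals it. In particular, $N\perp N'$.

Consequently $\langle P\xi,P'\eta\rangle\equiv0$ for all constant vectors $\xi,\eta$. Apply $\partial_z\partial_{\bar z}$, and at a given point take $\xi\in N\subset V'$ and $\eta\in N'\subset V$. We get

$$0=\langle\tau\xi,\eta\rangle+\langle A\xi,\bar A'\eta\rangle+\langle\bar A\xi,A'\eta\rangle+\langle\xi,\tau'\eta\rangle .\tag{4}$$

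The first term vanishes by hypothesis. By Lemma 1 for the two surfaces, $A\xi\in\operatorname{span}(Y,Y_{\bar z})$ and $\bar A'\eta\in\operatorname{span}(L,L_z)$. Both lie in $U$, so the second term vanishes. By conjugation, so does the third.

Hence $\tau'\eta\perp N$. But Lemma 1 also gives $\tau'\eta\in\operatorname{span}(L)\subset N$, and $N$ is nondegenerate. So $\tau'=0$, and $[L]$ is Willmore by Lemma 2. ∎

The theorem can be iterated, so every nondegenerate member of the polar sequence is Willmore. Each step is also reversible. Indeed, (3) gives $Y\perp L,L_z,L_{\bar z}$ and $\langle Y,L_{z\bar z}\rangle=-\langle Y_{\bar z},L_z\rangle=0$, so $y$ is a polar surface of $[L]$.

## 4. Proof of Theorem C

In a local coordinate put $T_k=\nabla_z^k\iota$, so that $T_0=\iota$ and $T_1=A$. For each $k\ge1$ there are smooth endomorphisms $B_{ki}$ of $N$ with

$$\nabla_{\bar z}T_k=\sum_{0\le i<k}T_iB_{ki}.\tag{5}$$

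For $k=1$ this is (2). The general case follows by induction from

$$\nabla_{\bar z}T_{k+1}=\nabla_z\nabla_{\bar z}T_k+T_k[D_z,D_{\bar z}].$$

**Step 1: isotropy.** We claim that the bilinear forms

$$q_{jk}(\xi,\eta)=\langle T_j\xi,T_k\eta\rangle$$

on $N$ vanish whenever $j+k\geq1$. For $j+k=1$ this holds because $A$ takes values in $V$.

Let $n\ge2$, and assume the claim for $1\le j+k<n$ in every coordinate. For $j+k=n-1$ we have

$$0=\nabla_zq_{jk}=q_{j+1,k}+q_{j,k+1}.$$

So all the forms with $j+k=n$ equal $\pm q$, where $q=q_{n-1,1}$. By (5), $\nabla_{\bar z}q$ involves only $q_{n-1,0}$ and the $q_{i1}$ with $i\le n-2$. Hence $\nabla_{\bar z}q=0$.

Passing to a coordinate $w$ replaces $T_k$ by $(dz/dw)^kT_k$ plus multiples of the $T_i$ with $i<k$. By the induction hypothesis the extra terms do not contribute to $q$. Thus $q\,dz^n$ is a global holomorphic section of $\mathcal K^n\otimes N^*\otimes N^*$, where $\mathcal K$ is the canonical bundle.

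Since $S^2$ is simply connected, the null lines split $N$ into two trivial real line bundles, and these are parallel. The four components of $q\,dz^n$ are therefore holomorphic sections of line bundles of degree $-2n$. They vanish by (F1), which proves the claim.

**Step 2: choosing the vector.** Fix any point $o\in S^2$. By Step 1, the images of $T_1,T_2,\dots$ at $o$ span an isotropic subspace of $V_o\otimes\mathbb C$. Enlarge it to a two-dimensional isotropic subspace $F\subset V_o\otimes\mathbb C$.

Suppose $F\cap\bar F=0$. Then multiplication by $i$ on $F$ and by $-i$ on $\bar F$ defines an orthogonal complex structure $J$ on $V_o$. For timelike $t$, the vectors $t$ and $Jt$ span a negative definite plane, which is impossible in signature $(3,1)$.

So $F$ contains a real vector $p\ne0$. It is null, and at $o$ it is orthogonal to the images of $T_k$ and $\bar T_k$ for all $k\ge0$.

**Step 3: the same vector works everywhere.** Near $o$, consider the finite sums

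$$\sum_{k\ge0}(T_k\xi_k+\bar T_k\eta_k),$$

where $\xi_k,\eta_k$ are smooth complex sections of $N$. Each such sum is orthogonal to $p$ at $o$. These sums are closed under $\partial_z$ and $\partial_{\bar z}$, by $\nabla_zT_k=T_{k+1}$, $\nabla_{\bar z}T_0=\bar T_1$, equation (5), and their conjugates. They include $P\zeta$ for every constant vector $\zeta$. Hence $\langle P\zeta,p\rangle=\langle\zeta,Pp\rangle$ vanishes to infinite order at $o$.

Finally, $\tau=0$ means that the self-adjoint operator $P_{z\bar z}$ commutes with $P$. Differentiating $P^2=P$ twice then gives

$$P_{z\bar z}=(1-2P)(P_zP_{\bar z}+P_{\bar z}P_z).$$

By (F2), $P$ is real analytic. Therefore $Pp\equiv0$, that is, $p\in V$ everywhere. ∎

## 5. Proof of Theorem B

It remains to read Theorem C in Minkowski space, as Bryant [2] does in the Euclidean setting.

**Part 1.** By Lemma 2 and Theorem C, $V$ contains a constant null vector $p\neq0$. Using $O(4,2)$, we may take $p=(1,0,0,0,0,1)$.

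Orthogonal null vectors in the Lorentzian space $V$ are proportional. So $\langle Y,p\rangle$ vanishes exactly on $\Sigma=y^{-1}([p])$. This set is finite, because $y$ is an immersion of a compact surface.

Off $\Sigma$, the lift $X=-Y/\langle Y,p\rangle$ has the form (1) for a conformal spacelike immersion $x:S^2\setminus\Sigma\to\mathbb R^{3,1}$. Both $X_{z\bar z}$ and $p$ lie in $V$ and are orthogonal to the three independent vectors $p,X_z,X_{\bar z}$ of $V$. So $X_{z\bar z}$ is a multiple of $p$. Thus $x_{z\bar z}=0$, and $x$ is stationary. Since $x$ is harmonic and nonconstant, $m=|\Sigma|\geq1$.

Center $z$ at a point of $\Sigma$ and choose a lift with $Y(0)=p$. Let $c=e(0)>0$, and let $b$ consist of the middle four coordinates of $Y_{\bar z}(0)$. Since $Y_{\bar z}(0)\perp p$, we have $\langle b,b\rangle=0$ and $\langle b,\bar b\rangle=c$. Taylor's formula, with $\langle Y_{zz},Y\rangle=0$ and $\langle Y_{z\bar z},Y\rangle=-e$, gives

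$$x=\frac{\bar bz+b\bar z+O(|z|^2)}{c|z|^2+O(|z|^3)}=\frac2c\operatorname{Re}\frac bz+O(1).\tag{6}$$

The bounded remainder is harmonic, so it extends smoothly across $0$. Hence the induced metric of $x$ is $|z|^{-4}$ times a smooth positive definite metric near $0$. Every end is therefore complete.

**Part 2.** Use the lift $X$, so that $e=\langle x_z,x_{\bar z}\rangle$. The vector $X_{zz}-(e_z/e)X_z$ is orthogonal to $X,X_z,X_{\bar z},p$, which span $V$. So it equals $PX_{zz}$. Its first and last coordinates agree, and its middle four form the normal part $x_{zz}^\perp$.

The Gaussian curvature of the stationary surface $x$ is $K=-e^{-2}\langle x_{zz}^\perp,x_{\bar z\bar z}^\perp\rangle$, and its area element is $d\sigma=2e\,du\,dv$. Hence $\langle\kappa,\bar\kappa\rangle\,du\,dv=-\frac14K\,d\sigma$. Gauss–Bonnet for a metric on $S^2$ with $m$ singularities of the form $|z|^{-4}$ gives $\int K\,d\sigma=2\pi(2-2m)$. Therefore

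$$W(y)=\pi(m-1).$$

If $m=1$, choose $z$ to be a global coordinate on the Riemann sphere. The remainder in (6) is then harmonic on all of $S^2$, hence constant. So $x$ is a spacelike plane and $y$ is a round sphere.

**Part 3.** For any stationary surface, (1) gives $X_{z\bar z}=e\,(1,0,0,0,0,1)$. Its polar surfaces are thus orthogonal to a constant nonzero null vector, and this property is invariant under $O(4,2)$.

So under the hypothesis of part 3 there is a constant null vector $p'\ne0$ with $\langle Y,p'\rangle=0$ on an open set. Differentiating shows that $Pp'=p'$ there, and by analyticity this holds everywhere. Then $\langle Y,p'\rangle\equiv0$, so $\kappa\perp p'$. In the Lorentzian plane $N$ this forces $\kappa\in\mathbb Cp'$. Hence

$$\langle\kappa,\kappa\rangle=\langle\kappa,\bar\kappa\rangle=0,$$

so $y$ is null-umbilic and $W(y)=0$. ∎

In part 3 the twistor curve is explicit. It is the family of maximal isotropic subspaces $\operatorname{span}(p',Y,Y_{\bar z})\subset\mathbb C^6$. The vector $Y_{\bar z\bar z}$ is orthogonal to this subspace and so belongs to it, which makes the family holomorphic. By part 2, the only immersed spheres of this second type are the round ones.

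## References

1. L. J. Alías and B. Palmer, *Conformal geometry of surfaces in Lorentzian space forms*, Geom. Dedicata 60 (1996), 301–315.
2. R. L. Bryant, *A duality theorem for Willmore surfaces*, J. Differential Geom. 20 (1984), 23–53.
3. F. E. Burstall, *On conformal Gauss maps*, arXiv:1904.02574.
4. F. E. Burstall and U. Hertrich-Jeromin, *Harmonic maps in unfashionable geometries*, Manuscripta Math. 108 (2002), 171–189.
5. E. Calabi, *Minimal immersions of surfaces in Euclidean spheres*, J. Differential Geom. 1 (1967), 111–125.
6. N. Ejiri, *Willmore surfaces with a duality in $S^N(1)$*, Proc. London Math. Soc. (3) 57 (1988), 383–416.
7. S. Erdem, *Harmonic maps from surfaces into pseudo-Riemannian spheres and hyperbolic spaces*, Math. Proc. Cambridge Philos. Soc. 94 (1983), 483–494.
8. X. Ma and P. Wang, *Spacelike Willmore surfaces in 4-dimensional Lorentzian space forms*, Sci. China Ser. A 51 (2008), 1561–1576; arXiv:0709.1837.
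9. X. Ma, C. Wang and P. Wang, *Classification of Willmore 2-spheres in the 5-dimensional sphere*, arXiv:1409.2427.
10. X. Ma, F. Pedit and P. Wang, *Classification of Willmore 2-spheres in $S^n$*, arXiv:2512.00540.
11. C. B. Morrey, Jr., *On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I*, Amer. J. Math. 80 (1958), 198–218.
12. P. Wang, *Spacelike S-Willmore spheres in Lorentzian space forms*, Pacific J. Math. 246 (2010), 495–510.
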